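\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Maximum flow time on ordered machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jobs arriving over time are to be scheduled online, without preemption, so as to minimize the maximum flow time. The machines are totally ordered, either by speed or by the jobs they may process. An algorithm is introduced in which each job waits at the weakest suitable machine that has room for it, and a machine with no work takes a job from the nearest weaker machine that has one waiting. It is analyzed by tracing a chain of overloaded machines backward in time and averaging over all guesses of the optimum.

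For related machines the algorithm is shown to be $4.873$-competitive, improving the ratio $13.5$ of Bansal and Cloostermans, and the lower bound is raised from $2$ to $e$. For inclusive processing sets it is shown to achieve $e$ times the optimum plus the size of one job, and the factor $e$ is shown to be best possible. This determines the optimal asymptotic ratio for unit jobs. Both lower bounds hold for randomized, preemptive algorithms.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Serving jobs in order of arrival is a good way to keep every job from waiting too long, provided the machines are interchangeable. If some machines are stronger than others, giving an old job to a strong machine may delay a later job that has nowhere else to go. We study how much an online scheduler must lose on this account when the machines are totally ordered by strength.

The \emph{flow time} of a job is the time from its release to its completion. On $m$ identical machines, first-in-first-out keeps the maximum flow time within a factor $3-2/m$ of the optimum; see Bender, Chakrabarti and Muthukrishnan \cite{BCM}. Amb\"uhl and Mastrolilli, in \cite{AM}, showed that this cannot be improved for $m=2$ and that the optimal ratio with preemption is $2-1/m$. At the other extreme, if each job may use only a prescribed set of machines, no ratio independent of $m$ is possible. That result is due to Anand, Bringmann, Friedrich, Garg and Kumar \cite{ABFGK}.

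Two classical models lie in between. For \emph{related machines}, which differ only in speed, Bansal and Cloostermans \cite{BC} obtained the first constant ratio, $13.5$. They also showed that the greedy and slowest-fit rules have unbounded ratios. We know of no better upper bound, and of no lower bound above the value $2$ inherited from identical machines. For \emph{inclusive processing sets}, the speeds are equal and the prescribed sets form a chain. Canon, Dugois and Marchal \cite{CDM} proved a logarithmic lower bound in this model for algorithms that commit each job to a machine on arrival. For nested (laminar) sets they proved a logarithmic lower bound for all online algorithms.

Here we treat both models with one algorithm. For inclusive processing sets we determine the best possible coefficient of the optimum, which is $e$. For related machines we narrow the range of possible ratios from $[2,13.5]$ to $[e,4.873]$, but we do not determine the exact ratio.

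Section \ref{background} collects conventions, credits the techniques we borrow, and sets up a lower estimate for the optimum. The algorithm is described in Section \ref{lists}. Section \ref{critical} contains the main argument: if the algorithm ever finds no room for a job, then a certain set of jobs must be very large. In Section \ref{thresholds} we choose the parameters so that no such set exists. Hard inputs for both models are constructed in Section \ref{examples}, and in Section \ref{ratios} we prove the lower bound and collect the results. The following definition covers both models.

\begin{definition}
Machines $1,\dots,m$ have speeds $s_1\ge\dots\ge s_m>0$.
\begin{enumerate}[label=(\alph*)]
\item An \emph{input} is a finite sequence of jobs. Job $j$ has a release time $r_j\ge0$, a size $p_j>0$ and a \emph{grade} $g_j\in\{1,\dots,m\}$. Jobs are numbered so that $r_1\le r_2\le\cdots$.
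\item A \emph{schedule} runs each job $j$ on one machine $i\le g_j$, without interruption, for time $p_j/s_i$, starting no earlier than $r_j$. A machine runs one job at a time. The least possible maximum flow time is denoted by $\OPT$.
\item We speak of \emph{related machines} if $g_j=m$ for all $j$, and of \emph{inclusive processing sets} if $s_i=1$ for all $i$.
\end{enumerate}
\end{definition}

Any chain of processing sets takes this form after the machines are renumbered. Our main conclusions, stated fully in Theorem \ref{summary}, are these.

\medskip\noindent\textbf{Related Machines:} Let $\lambda=1.763\ldots$ solve $\lambda\ln\lambda=1$. A deterministic online algorithm achieves maximum flow time at most
\[
(\lambda^2+\lambda)\OPT<4.873\,\OPT.
\]
No online algorithm has ratio less than $e$ for all speeds.

\medskip\noindent\textbf{Inclusive Processing Sets:} A deterministic online algorithm achieves maximum flow time at most
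\[
e\,\OPT+\max_jp_j.
\]
The factor $e$ cannot be reduced, even for jobs of size $1$.

\medskip\noindent\textbf{Known Optimum:} If $\OPT$ is given in advance, the ratio $3$ is achieved in both models.

\section{Notation and Background}\label{background}

For a set $J$ of jobs we write $p(J)=\sum_{j\in J}p_j$. The Lebesgue measure of a set $E\subseteq\mathbb R$ is $|E|$ and its characteristic function is $\chi_E$.

\subsection{Online algorithms}
An online algorithm knows the machines and learns $p_j$ and $g_j$ at time $r_j$. What it does before time $t$ depends only on the jobs released before $t$ and, if it is randomized, on its random bits. It is \emph{$R$-competitive} if its expected maximum flow time is at most $R\cdot\OPT$ on every fixed input. A \emph{preemptive} algorithm may interrupt a job and resume it on any machine allowed by its grade, but may not run it on two machines at once. Our algorithm uses neither preemption nor randomness. Our lower bound allows both.

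\subsection{Earlier techniques}
Sending a job to the slowest machine that has room for it is a standard rule in load balancing; see \cite{AAFPW,AKPPW,BCK}. It is also one of the two passes in the algorithm of \cite{BC}. Letting idle machines take waiting jobs from other machines is known as work stealing; see \cite{BL}. What matters below is the choice of the machine from which to steal.

An unknown optimum is usually handled by a geometric sequence of guesses, and shifting that sequence at random improves the constants; see \cite{BCK,EJS}. The measure $dT/T$ in Proposition \ref{unknown} comes from this idea, although we use it only in the analysis. For load balancing with inclusive processing sets, where there are no release times and assignments are irrevocable, Bar-Noy, Freund and Naor \cite{BFN} obtained the optimal ratio $e$ for divisible jobs and the ratio $e+1$ in general. The bursts in Section \ref{examples} follow the pattern of their lower bound. Preserving a backlog by a steady stream of jobs is a familiar device in lower bounds for flow time; compare \cite{ABFGK,CDM}.

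\subsection{A lower estimate for the optimum}
We use a form of the usual fractional relaxation, in which a job is barred from machines on which it would take too long; see \cite{LST,BK,BC}. For $T>0$ set
\[
M_j(T)=\{i\le g_j:p_j\le s_iT\}.
\]
This is an initial segment of $\{1,\dots,m\}$, possibly empty, and it increases with $T$. Call a finite set of jobs \emph{$T$-feasible} if each of its subsets $J$ satisfies
\begin{equation}\label{hall}
p(J)\le\sum_{i=1}^ms_i\,\bigg|\bigcup_{j\in J,\ i\in M_j(T)}[r_j,r_j+T]\bigg|.
\end{equation}

\begin{lemma}\label{F}
For each $j$ there is a number $F_j>0$ such that $\{1,\dots,j\}$ is $T$-feasible if and only if $T\ge F_j$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item\label{Fa} $p_j\le s_1F_j$;
\item\label{Fb} $F_1\le F_2\le\dots\le\OPT$;
\item\label{Fc} for rational data, $F_j$ can be computed from the first $j$ jobs in polynomial time.
\end{enumerate}
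\end{lemma}
\begin{proof}
For nonempty $J$, the right-hand side of \eqref{hall} is nondecreasing and right-continuous in $T$, vanishes for small $T$, and tends to infinity with $T$. This gives $F_j$. Taking $J=\{j\}$ shows that $M_j(F_j)$ is not empty, which is \ref{Fa}. Subsets of feasible sets are feasible, so $F_j\le F_{j+1}$. An optimal schedule runs job $j$ on a machine in $M_j(\OPT)$ during $[r_j,r_j+\OPT]$. Hence \eqref{hall} holds with $T=\OPT$, proving \ref{Fb}.

For \ref{Fc}, cut the time axis at the points $r_l$ and $r_l+T$, $l\le j$. By the max-flow min-cut theorem, $T$-feasibility means that the size of each job $l$ can be distributed over pairs $(i,I)$, with $i\in M_l(T)$ and $I$ a piece of $[r_l,r_l+T]$, so that $(i,I)$ receives at most $s_i|I|$. The numbers $p_l/s_i$ and $|r_l-r_{l'}|$ divide the range of $T$ into polynomially many intervals. On each, the sets $M_l(T)$ and the order of the cut points are fixed, and the lengths $|I|$ are affine in $T$. So $F_j$ is found by solving one linear program for each interval.
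\end{proof}

\section{Waiting Lists}\label{lists}

The algorithm attaches three parameters to job $j$ when it is released: a machine index $k_j$, a bound $L_j$ on its running time, and a threshold $B_j$. They will be chosen in Section \ref{thresholds}. Until then we assume only that
\begin{equation}\label{param}
1\le k_j\le g_j,\qquad p_j/s_{k_j}\le L_j\le B_j,\qquad L_1\le L_2\le\cdots.
\end{equation}

Each machine $i$ has a first-in-first-out waiting list, called \emph{list $i$}, which is initially empty. The \emph{backlog} of machine $i$ is the time it needs to finish its running job, if any, together with all the jobs on list $i$.

\begin{definition}\label{alg}
The algorithm performs steps of three kinds.
\begin{enumerate}[label=(\alph*)]
\item \emph{Placement.} The lowest numbered job $j$ that has been released but not placed is appended to list $i$, where $i$ is the largest index such that $i\le k_j$ and machine $i$ has backlog at most $B_j$. If there is no such index, $j$ is \emph{rejected} and the algorithm halts.
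\item \emph{Start.} An idle machine $i$ finds the least $i'\ge i$ for which list $i'$ is not empty, removes the first job from that list, and starts it.
\item \emph{Completion.} A machine whose running job is finished becomes idle.
\end{enumerate}
Steps take no time. They are performed one after another, with any fixed rule for breaking ties, and time advances only when no step is possible.
\end{definition}

A job never moves from one list to another, and once started it runs to completion.

\begin{lemma}\label{basic}
The algorithm has the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{ba} Job $j$ can run only on a machine $i\le k_j$, and its running time is at most $p_j/s_{k_j}$.
\item\label{bb} If machine $i$ has backlog greater than $B_j$ when job $j$ is about to be placed or rejected, then list $i$ is not empty at that moment.
\item\label{bc} If no job is rejected, the flow time of job $j$ is at most $B_j+p_j/s_{k_j}$.
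\end{enumerate}
\end{lemma}
\begin{proof}
Job $j$ is placed on a list of index at most $k_j$, and is started by a machine whose index is at most that of the list. This proves \ref{ba}. In \ref{bb}, a running job $w$ has $w<j$, so it contributes at most $L_w\le L_j\le B_j$ to the backlog. For \ref{bc}, suppose $j$ is placed on list $i$. While $j$ waits, machine $i$ is busy and starts jobs only from list $i$, in order. Other machines can only shorten that list. So $j$ is started by time $r_j+B_j$.
\end{proof}

\section{Critical Jobs}\label{critical}

Throughout this section, suppose that job $z$ is rejected. We look for the jobs responsible. They include the jobs waiting at the machines that $z$ could have used. Those jobs may have been turned away by weaker machines, whose waiting jobs are then responsible too. Because the machines are totally ordered, one integer is enough to record which machines are involved at each moment.

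Number the steps before the rejection $1,\dots,N$, and regard the rejection as step $N+1$. \emph{State $t$} is the period between steps $t$ and $t+1$, which may have length zero, and state $0$ is the initial period. The lists do not change during a state.

\begin{definition}\label{level}
The \emph{levels} $c_t$ and the \emph{critical} jobs are defined by backward recursion. Job $z$ is critical, $c_{N+1}=0$ and $c_N=k_z$. For $t=N,\dots,1$:
\begin{enumerate}[label=(\alph*)]
\item If step $t$ places a job $j$ on a list of index at most $c_t$, then $j$ is critical and we set $b_t=\max(c_t,k_j)$. Otherwise we set $b_t=c_t$.
\item The level $c_{t-1}$ is the largest $i\le b_t$ such that list $i$ is not empty in state $t-1$. It is $0$ if there is no such $i$.
\end{enumerate}
\end{definition}

Note that $c_0=0$, since all lists are empty in state $0$.

\begin{lemma}\label{levels}
Let $0\le t\le N$.
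\begin{enumerate}[label=(\alph*)]
\item\label{la} If $c_t>0$, then list $c_t$ is not empty in state $t$.
\item\label{lb} Suppose job $w$ is on list $i$ in state $t$, and $c_t\ge i$. Then $c_{t'}\ge i$ for every earlier state $t'$ in which $w$ is on that list, and $w$ is critical.
\end{enumerate}
\end{lemma}
\begin{proof}
Part \ref{la} holds by definition if $t<N$ and by Lemma \ref{basic}\ref{bb} if $t=N$. For \ref{lb}, if $w$ is also on list $i$ in state $t-1$, then $i\le c_t\le b_t$ gives $c_{t-1}\ge i$. Repeating this, we find that the level is at least $i$ in the state just after $w$ was placed. So $w$ is critical.
\end{proof}

A \emph{run} of machine $i$ is a maximal block of consecutive states in which the level is at least $i$. We next identify the steps at its two ends.

\begin{lemma}\label{runs}
Let the states $\alpha,\dots,\beta$ form a run of machine $i$.
\begin{enumerate}[label=(\alph*)]
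\item\label{ra} Step $\alpha$ is the placement of a job $u$.
\item\label{rb} Step $\beta+1$ is the placement or rejection of a job $v>u$, and just before that step the backlog of machine $i$ exceeds $B_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $1\le\alpha\le\beta\le N$. Since $c_{\alpha-1}<c_\alpha\le b_\alpha$, list $c_\alpha$ is empty in state $\alpha-1$. It is not empty in state $\alpha$, and this proves \ref{ra}.

If $\beta=N$, then $i\le k_z$ and \ref{rb} holds with $v=z$. If $\beta<N$, then
\[
c_{\beta+1}<i\le c_\beta\le b_{\beta+1}.
\]
By Definition \ref{level}, step $\beta+1$ places a job $v$ with $k_v\ge i$ on a list of index at most $c_{\beta+1}$. Thus $v$ passed over machine $i$, whose backlog must have exceeded $B_v$. Jobs are placed in order, so $v>u$.
\end{proof}

Let $\mathcal R_i$ be the set of pairs $(u,v)$ that arise in this way from the runs of machine $i$. The next theorem says that the critical jobs able to use a machine all arrive during its runs, and that critical work keeps the machine occupied well beyond the end of each run.

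\begin{theorem}\label{certificate}
Let $J$ be the set of critical jobs.
\begin{enumerate}[label=(\alph*)]
\item\label{ca} If $j\in J$ and $i\le k_j$, then $u\le j\le v$ for some $(u,v)\in\mathcal R_i$.
\item\label{cb} We have
\[
p(J)>\sum_{i=1}^ms_i\sum_{(u,v)\in\mathcal R_i}(r_v-r_u+B_v-L_u).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
\textbf{Covering the critical jobs.} If $j=z$ and $i\le k_z$, then state $N$ ends a run of machine $i$, and $v=z$ for that run. Now let $j\in J$ be placed at step $t\le N$, and let $i\le k_j$. If $c_t\ge i$, then state $t$ belongs to a run of machine $i$, and $u\le j<v$ for that run. If $c_t<i$, then $j$, being critical, was placed on a list of index less than $i$. So machine $i$ had backlog greater than $B_j$, and list $i$ is not empty in state $t-1$ by Lemma \ref{basic}\ref{bb}. Since $i\le k_j\le b_t$, we get $c_{t-1}\ge i$. Thus state $t-1$ ends a run of machine $i$, and $v=j$ for that run. This proves \ref{ca}.

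\textbf{Charging jobs to runs.} To a run $\alpha,\dots,\beta$ of machine $i$ we charge the jobs that machine $i$ starts at steps $\alpha+1,\dots,\beta$, and the jobs on list $i$ in state $\beta$.

Suppose machine $i$ starts job $w$ at step $t$, where $\alpha<t\le\beta$. Then $c_{t-1}\ge i$, and list $c_{t-1}$ is not empty in state $t-1$. The machine takes a job from the \emph{nearest} nonempty list, so $w$ comes from a list of index at most $c_{t-1}$. Therefore a charge of either kind comes with a state, namely $t-1$ or $\beta$, in which the charged job is waiting on a list whose index is at most the level. By Lemma \ref{levels}\ref{lb}, every charged job is critical. Job $z$ is not charged.

\textbf{No job is charged twice.} A job is started at most once and does not wait afterwards. So if $w$ were charged twice, the earlier charge would be for waiting on some list $i$ in the last state $\beta$ of a run of machine $i$. The later charge would supply a state $t$ with $\beta<t\le N$ in which $w$ is still on list $i$ and $c_t\ge i$. (The case $t=\beta$ is excluded because step $\beta+1$ is not a start.) Lemma \ref{levels}\ref{lb} would then give $c_{\beta+1}\ge i$, contrary to the maximality of the run.

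\textbf{The work charged to one run.} The states $\alpha,\dots,\beta$ fill the time interval $[r_u,r_v]$. In each of them some list of index at least $i$ is not empty, so machine $i$ is busy whenever time advances. Add the length of this interval to the backlog of machine $i$ just before step $\beta+1$. By Lemma \ref{runs}\ref{rb}, the sum exceeds $r_v-r_u+B_v$. The same sum equals the time that machine $i$ needs for the charged jobs, plus the remaining time of the job, if any, that it was running at step $\alpha$. That job precedes $u$, so its remaining time is at most $L_u$. The charged jobs therefore have total size at least
\[
s_i(r_v-r_u+B_v-L_u).
\]
Summing over all runs and adding $p_z>0$ proves \ref{cb}.
\end{proof}

\section{Choosing the Thresholds}\label{thresholds}

To rule out rejection we need an upper bound for $p(J)$ that contradicts Theorem \ref{certificate}. If a feasible value of $T$ is known in advance, one application of \eqref{hall} provides it.

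\begin{proposition}\label{known}
Suppose the input is $T$-feasible. With $k_j=\max M_j(T)$, $L_j=T$ and $B_j=2T$, no job is rejected and every flow time is at most $3T$.
\end{proposition}
\begin{proof}
Each $M_j(T)$ is nonempty, and \eqref{param} holds. If a job were rejected, \eqref{hall} and Theorem \ref{certificate}\ref{ca} would give
\[
p(J)\le\sum_{i=1}^ms_i\sum_{(u,v)\in\mathcal R_i}(r_v-r_u+T).
\]
Since $B_v-L_u=T$, this contradicts Theorem \ref{certificate}\ref{cb}. The bound on flow times is Lemma \ref{basic}\ref{bc}.
\end{proof}

Without such knowledge we let the thresholds grow with the estimates $F_j$ of Lemma \ref{F}. The algorithm has no phases and never restarts. In the proof, \eqref{hall} is applied for every $T$ to the jobs whose estimate is within a factor $\lambda$ below $T$.

\begin{proposition}\label{unknown}
Let $\lambda>1$ and $a\ge1/\ln\lambda$, and set
\[
k_j=\max M_j(\lambda F_j),\qquad L_j=aF_j,\qquad B_j=\lambda aF_j.
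\]
Suppose $p_j/s_{k_j}\le aF_j$ for all $j$. Then no job is rejected, and the flow time of job $j$ is at most $\lambda aF_j+p_j/s_{k_j}$.
\end{proposition}
\begin{proof}
By Lemma \ref{F}, these parameters are available at time $r_j$ and satisfy \eqref{param}. Suppose a job is rejected, and let $J$ and $\mathcal R_i$ be as in Theorem \ref{certificate}. Put $W_j=[F_j,\lambda F_j]$ and $J_T=\{j\in J:T\in W_j\}$. The measure
\[
d\nu(T)=\frac{dT}{T\ln\lambda}
\]
gives mass $1$ to each $W_j$, so
\begin{equation}\label{average}
p(J)=\int_0^\infty p(J_T)\,d\nu(T).
\end{equation}

Fix $T$. The last job $j$ of $J_T$, if there is one, has $F_j\le T$, so \eqref{hall} holds for $J_T$. If $j\in J_T$ and $i\in M_j(T)$, then $T\le\lambda F_j$ gives $i\le k_j$. Hence $u\le j\le v$ for some $(u,v)\in\mathcal R_i$. It follows that
\begin{equation}\label{window}
p(J_T)\le\sum_{i=1}^ms_i\sum_{(u,v)\in\mathcal R_i}|E_{u,v}(T)|,
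\end{equation}
where
\[
E_{u,v}(T)=\bigcup_{u\le j\le v,\ T\in W_j}[r_j,r_j+T].
\]
Since $F_j$ is nondecreasing, the indices in this union are consecutive, and there are none unless $F_u\le T\le\lambda F_v$. Therefore
\[
|E_{u,v}(T)|\le T\chi_{[F_u,\lambda F_v]}(T)+\sum_{j=u}^{v-1}(r_{j+1}-r_j)\chi_{W_j}(T).
\]
Integration gives
\[
\int_0^\infty|E_{u,v}(T)|\,d\nu(T)\le\frac{\lambda F_v-F_u}{\ln\lambda}+r_v-r_u\le r_v-r_u+B_v-L_u.
\]
Together with \eqref{average} and \eqref{window}, this contradicts Theorem \ref{certificate}\ref{cb}. So no job is rejected, and Lemma \ref{basic}\ref{bc} applies.
\end{proof}

The lower limit $F_u$ in the last integration pays for the job that may already occupy a machine when its run begins. For this reason, taking a job from a weaker machine costs nothing in the ratio, even though that job cannot be interrupted.

\section{Examples}\label{examples}

A lower bound for load balancing does not apply directly to flow time, because the scheduler may look at a whole burst of jobs before assigning any of them. We separate the bursts by long periods in which work arrives exactly as fast as the machines can do it. During such a period a backlog can pass from weaker machines to stronger ones, but it cannot pass back.

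Fix a rational $\theta\in(0,1)$ and an integer $K\ge2$. Set $x_k=\theta^{k-1}$ for $1\le k\le K$, $x_{K+1}=0$, and $y_k=x_k-x_{k+1}$. There are $K$ groups of machines. Group $k$ has $m_k$ machines of speed $\sigma_k$, where $m_k\sigma_k=y_k$. Thus groups $k,\dots,K$ have total speed $x_k$. Machines are numbered beginning with group $K$, the strongest.

Fix $\eps\in(0,1)$ and a positive integer multiple $H$ of $\eps$. A job of \emph{type $k$} has size $\eps\sigma_k$. At each of the times $0,\eps,2\eps,\dots,KH-\eps$ we release $m_k$ \emph{regular} jobs of type $k$, for every $k$. In addition, at time $(k-1)H$ we release a \emph{burst} of $\lceil1/(\eps\sigma_k)\rceil$ jobs of type $k$. Its total size lies in $[1,1+\eps]$. Let $I_k$ be the input consisting of all jobs released before time $kH$. The remaining choices depend on the model.

\begin{example}\label{exinc}
Choose a rational $\sigma>0$ such that every $y_k/\sigma$ is an integer, and let $\sigma_k=\sigma$ for all $k$. Allow jobs of type $k$ only on groups $k,\dots,K$. After rescaling, this is an input with inclusive processing sets in which every job takes the same time $\eps$.
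\end{example}

In the second example, speed does the work of the grades.

\begin{example}\label{exrel}
Choose an integer $M>1/\theta$ and let $m_k=M^{K-k}$. Allow every job on every machine. For $2\le k\le K$,
\[
\frac{\sigma_{k-1}}{\sigma_k}=\frac{y_{k-1}}{My_k}\le\frac1{\theta M}<1.
\]
If a job of type $k$ has flow time at most $\Phi$, then groups $1,\dots,k-1$ do at most $\sigma_{k-1}\Phi$ units of work on it, even with preemption. This is at most $\Phi/(\eps\theta M)$ times its size.
\end{example}

An offline scheduler can spread each burst over all the groups suited to it.

\begin{lemma}\label{offline}
Let $\kappa=\max\{l\theta^{l-1}:l=1,2,\dots\}$. In both examples,
\[
\OPT(I_k)\le\frac{(1+\eps)\kappa}{x_k}+2\eps,\qquad 1\le k\le K.
\]
\end{lemma}
\begin{proof}
Assign the bursts in the order $k,k-1,\dots,1$. Give each burst job of type $l$ to a machine in groups $l,\dots,K$ whose assigned running time is least. Before the assignment, that running time is at most its speed-weighted average over these groups, and so at most
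\[
\frac{(1+\eps)(k-l+1)}{x_l}=\frac{(1+\eps)(k-l+1)\theta^{k-l}}{x_k}\le\frac{(1+\eps)\kappa}{x_k}.
\]
The job adds at most $\eps$. So no machine receives more than $D=(1+\eps)\kappa/x_k+\eps$ units of running time from the bursts.

At each release time, give every machine one regular job of its own type. Each machine runs its jobs in order of release. The jobs released to it during any interval $[t',t]$ need time at most $t-t'+\eps+D$. For a job released at $t$, take $t'$ to be the beginning of the busy period in which it runs. Its flow time is then seen to be at most $D+\eps$.
\end{proof}

\section{Competitive Ratios}\label{ratios}

By time $kH$, an online algorithm can hold only a limited amount of unfinished work of type $k$. The rest of its backlog must have passed to later types. Summing this observation over $k$ gives the lower bound.

\begin{theorem}\label{lower}
Consider an online algorithm, which may be randomized and preemptive. Each of the following implies $R\ge e$.
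\begin{enumerate}[label=(\alph*)]
\item\label{lowa} The algorithm is $R$-competitive on every system of related machines.
\item\label{lowb} For inclusive processing sets and jobs of size $1$, its expected maximum flow time is at most $R\cdot\OPT+C$, where $C$ depends only on the number of machines.
\end{enumerate}
\end{theorem}
\begin{proof}
Use Example \ref{exrel} for \ref{lowa} and Example \ref{exinc} for \ref{lowb}. Run the algorithm on $I_1,\dots,I_K$ with the same random bits, and let $\Phi_k$ be its maximum flow time on $I_k$. The schedules for $I_k$ and $I_K$ agree before time $kH$. In the time units of the examples, the hypothesis gives
\begin{equation}\label{hyp}
\mathbb E\,\Phi_k\le R\cdot\OPT(I_k)+C\eps,
\end{equation}
where $C=0$ in case \ref{lowa}, and $C$ depends only on $\theta$ and $K$ in case \ref{lowb}.

In the schedule for $I_K$, let $U_k(t)$ be the work remaining at time $t$ on jobs of type at least $k$ that were released strictly before $t$. Then $U_1(0)=0$, and we put $U_{K+1}=0$. Let $Z_k$ be the work done during $[(k-1)H,kH)$ by groups $1,\dots,k-1$ on jobs of type at least $k$. The jobs of these types released in that interval have total size at least $x_kH+1$, while groups $k,\dots,K$ can do at most $x_kH$ units of work. Hence
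\begin{equation}\label{grow}
U_k(kH)-U_k((k-1)H)\ge1-Z_k.
\end{equation}
In Example \ref{exinc}, every $Z_k$ is zero. In Example \ref{exrel}, the total size of $I_K$ is at most $K(H+2)$, so
\begin{equation}\label{leak}
\sum_{k=1}^KZ_k\le\frac{K(H+2)}{\eps\theta M}\,\Phi_K.
\end{equation}

A job of $I_k$ that is unfinished at time $kH$ was released after $kH-\Phi_k$. There are at most $\Phi_k/\eps$ regular release times in $(kH-\Phi_k,kH)$, and each contributes $\eps y_k$ units of work of type $k$. The burst of type $k$ has size at most $2$ and can be unfinished only if $\Phi_k>H$. Therefore
\begin{equation}\label{hold}
U_k(kH)-U_{k+1}(kH)\le(y_k+2/H)\Phi_k.
\end{equation}
The left-hand sides of \eqref{grow} and \eqref{hold} have the same sum over $k=1,\dots,K$. Thus
\[
K\le\sum_{k=1}^K(y_k+2/H)\Phi_k+\sum_{k=1}^KZ_k.
\]

Take expectations and apply \eqref{hyp}, \eqref{leak} and Lemma \ref{offline}. The bound in that lemma does not depend on $M$ or $H$. Let $M\to\infty$ in case \ref{lowa}. Then, in both cases, let $H\to\infty$ and finally $\eps\to0$. We obtain
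\[
K\le R\kappa\sum_{k=1}^K\frac{y_k}{x_k}=R\kappa\big((K-1)(1-\theta)+1\big).
\]
Letting $K\to\infty$ gives $R\kappa(1-\theta)\ge1$. Maximizing $l\theta^{l-1}$ over real $l>0$ shows that
\[
\kappa\le\frac1{e\theta\ln(1/\theta)}\le\frac1{e\theta(1-\theta)}.
\]
So $R\ge e\theta$, and $\theta$ may be taken arbitrarily close to $1$.
\end{proof}

The upper and lower bounds are brought together in our last theorem.

\begin{theorem}\label{summary}
The following hold for the problem of minimizing maximum flow time.
\begin{enumerate}[label=(\alph*)]
\item\label{sa} Let $\lambda\ln\lambda=1$. For arbitrary speeds and grades there is a deterministic, nonpreemptive online algorithm with competitive ratio $\lambda^2+\lambda<4.873$.
\item\label{sb} No online algorithm, even a randomized and preemptive one, has a competitive ratio $R<e$ on all systems of related machines.
\item\label{sc} For inclusive processing sets there is a deterministic, nonpreemptive online algorithm with maximum flow time at most $e\,\OPT+\max_jp_j$. In particular, it is $(e+1)$-competitive.
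\item\label{sd} For inclusive processing sets and jobs of size $1$, the least $R$ for which a guarantee $R\cdot\OPT+C$ is achievable online on every number of machines is $e$. This remains true if randomization and preemption are allowed and $C$ may depend on the number of machines.
\item\label{se} For arbitrary speeds and grades, the ratio $3$ is achievable online if $\OPT$ is given in advance. It is also achievable offline in polynomial time.
\end{enumerate}
\end{theorem}
\begin{proof}
For \ref{sa}, apply Proposition \ref{unknown} with $a=\lambda=1/\ln\lambda$. Since $k_j\in M_j(\lambda F_j)$, we have $p_j/s_{k_j}\le\lambda F_j=aF_j$. So the flow time of job $j$ is at most $(\lambda^2+\lambda)F_j$, and $F_j\le\OPT$. The rational choice $a=\lambda=1.7633$ also satisfies the hypotheses and gives a ratio below $4.873$. With that choice the algorithm runs in polynomial time, by Lemma \ref{F}\ref{Fc}.

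For \ref{sc}, take $\lambda=e$ and $a=1$. All speeds are $1$, so Lemma \ref{F}\ref{Fa} gives $p_j/s_{k_j}=p_j\le F_j$. The flow time of job $j$ is then at most $eF_j+p_j$.

Part \ref{sb} is Theorem \ref{lower}\ref{lowa}, and \ref{sd} follows from \ref{sc} and Theorem \ref{lower}\ref{lowb}. For \ref{se}, apply Proposition \ref{known} with $T=\OPT$ in the online case, and with $T=F_n$, where $n$ is the last job, in the offline case.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} C. Amb\"uhl and M. Mastrolilli, \emph{On-line scheduling to minimize max flow time: an optimal preemptive algorithm}, Oper. Res. Lett. \textbf{33} (2005), 597--602.

\bibitem{ABFGK} S. Anand, K. Bringmann, T. Friedrich, N. Garg and A. Kumar, \emph{Minimizing maximum (weighted) flow-time on related and unrelated machines}, Algorithmica \textbf{77} (2017), 515--536.

\bibitem{AAFPW} J. Aspnes, Y. Azar, A. Fiat, S. Plotkin and O. Waarts, \emph{On-line routing of virtual circuits with applications to load balancing and machine scheduling}, J. ACM \textbf{44} (1997), 486--504.

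\bibitem{AKPPW} Y. Azar, B. Kalyanasundaram, S. Plotkin, K. Pruhs and O. Waarts, \emph{On-line load balancing of temporary tasks}, J. Algorithms \textbf{22} (1997), 93--110.

\bibitem{BC} N. Bansal and B. Cloostermans, \emph{Minimizing maximum flow-time on related machines}, Theory Comput. \textbf{12} (2016), Article 14.

\bibitem{BK} N. Bansal and J. Kulkarni, \emph{Minimizing flow-time on unrelated machines}, Proc. 47th ACM Symposium on Theory of Computing (2015), 851--860.

\bibitem{BFN} A. Bar-Noy, A. Freund and J. Naor, \emph{On-line load balancing in a hierarchical server topology}, SIAM J. Comput. \textbf{31} (2001), 527--549.

\bibitem{BCM} M. A. Bender, S. Chakrabarti and S. Muthukrishnan, \emph{Flow and stretch metrics for scheduling continuous job streams}, Proc. 9th ACM--SIAM Symposium on Discrete Algorithms (1998), 270--279.

\bibitem{BCK} P. Berman, M. Charikar and M. Karpinski, \emph{On-line load balancing for related machines}, J. Algorithms \textbf{35} (2000), 108--121.

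\bibitem{BL} R. D. Blumofe and C. E. Leiserson, \emph{Scheduling multithreaded computations by work stealing}, J. ACM \textbf{46} (1999), 720--748.

\bibitem{CDM} L.-C. Canon, A. Dugois and L. Marchal, \emph{Bounding the flow time in online scheduling with structured processing sets}, Proc. IEEE International Parallel and Distributed Processing Symposium (2022).

\bibitem{EJS} T. Ebenlendr, W. Jawor and J. Sgall, \emph{Preemptive online scheduling: optimal algorithms for all speeds}, Algorithmica \textbf{53} (2009), 504--522.

\bibitem{LST} J. K. Lenstra, D. B. Shmoys and \'E. Tardos, \emph{Approximation algorithms for scheduling unrelated parallel machines}, Math. Programming \textbf{46} (1990), 259--271.

\end{thebibliography}

\end{document}
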